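\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\df}{\mathrm{d}_{dF}}
\newcommand{\algo}[2]{\par\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}\texttt{#1}
\begin{compactenum}#2\end{compactenum}\end{minipage}}\par\medskip}

\title{A self-updating distance oracle for short Fr\'echet queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $(1+\eps)$-approximate distance oracles for the discrete Fr\'echet distance between an input curve with $m$ vertices and query curves with at most $k$ vertices. Driemel, Psarros and Schmidt showed that in doubling spaces there is such an oracle of size independent of $m$, and that in $\RR^d$ it can be maintained in a stream with memory polylogarithmic in $m$. We give a short, self-contained proof of both theorems. After each input vertex, we recompute a table of distances to grid curves by querying the previous oracle. The error does not grow, because the guarantee that we maintain is closed under minimum and maximum. This replaces merge-and-reduce in the original proof, as well as the restarting of covers in the later proof of Filtser and Filtser. For constant $d$, the algorithm is deterministic, uses $\OO(1/\eps)^{dk}\log\eps^{-1}$ memory, and answers queries in $\OO(k^2)$ time at any point in the stream.
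\end{abstract}

\section{Introduction}

A tracking device produces a long sequence of positions, and often we cannot afford to keep them all. The questions asked about such a trajectory tend to be much simpler than the trajectory itself: an analyst draws a route with a handful of vertices and wants to know how closely it was followed. A \emph{distance oracle} is a summary of the input curve that answers such questions approximately.

Driemel, Psarros and Schmidt~\cite{DPS19} proved that, for the discrete Fr\'echet distance and short queries, there is an oracle whose size does not depend on the length of the input. They also showed how to maintain an oracle while the curve arrives in a stream, which is the harder part. The obvious way to handle a new vertex is to build the new oracle by querying the old one, but this seems to lose a factor $1+\eps$ per vertex. The known proofs therefore arrange for such rebuilding to happen rarely. We show that one can rebuild after every vertex at no loss. The resulting proof uses no outside facts except the triangle inequality and the standard dynamic program.

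\subsection{Preliminaries}

Throughout, $k\ge1$ is an integer, $d\ge 1$ is a constant, and logarithms are binary. We assume $0<\eps\le1/2$, since larger values follow from this case. A \emph{curve} is a nonempty finite sequence of points, called its vertices, and its \emph{edges} are the pairs of consecutive vertices. A curve is \emph{short} if it has at most $k$ vertices.

The points lie in Euclidean $\RR^d$, or in a metric space of doubling dimension $d$ given in the \emph{weakly explicit model}~\cite{AMVX08}. In this model it takes constant time to evaluate a distance, or to cover a given ball $b(p,r)$ by at most $2^d$ balls of radius $r/2$. We use a real RAM that can round to an integer or to a power of two in constant time. Both operations are also used in~\cite{DPS19}.

\begin{definition}[Discrete Fr\'echet distance]
A \emph{traversal} of $X=x_1,\dots,x_m$ and $q=q_1,\dots,q_j$ is a sequence of index pairs from $(1,1)$ to $(m,j)$ in which each step increases one or both indices by one. If $(a,b)$ occurs in it, then $x_a$ and $q_b$ are \emph{partners}. Its \emph{cost} is the largest distance between partners, and $\df(X,q)$ is the least cost of a traversal.
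\end{definition}

The distance $\df$ satisfies the triangle inequality, and an optimal traversal can be computed in $\OO(mj)$ time~\cite{EM94}. A \emph{$(1+\eps)$-oracle} for $X$ returns, for every short curve $q$, a value between $\df(X,q)$ and $(1+\eps)\df(X,q)$.

We need a constant-factor simplification of the input. The following lemma is a form of \cite[Theorem~5]{DPS19}. We give a short proof in Section~\ref{sec:simp}.

\begin{lemma}\label{lem:simp}
While reading a curve $X$ in any metric space, one can maintain a short curve $P$ and a number $L\ge0$, using $\OO(k)$ memory and $\OO(k)$ time per vertex, such that
\[
\df(X,P)\le 2L\qquad\text{and}\qquad \df(X,q)\ge L/4\quad\text{for every short curve } q .
\]
\end{lemma}

\subsection{Previous work}

Table~\ref{tab:results} summarizes the known bounds. Building on an oracle for segment queries by Driemel and Har-Peled~\cite{DH13}, Driemel, Psarros and Schmidt~\cite{DPS19} place exponential grids around the vertices of a simplification and precompute the distances to all curves on these grids. In the stream, they combine such oracles in a merge-and-reduce tree. This requires a procedure for querying a concatenation of oracles, several simplifications that start at different positions, an error budget divided among the levels of the tree, and guesses for $m$.

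The closest work to ours is by Filtser and Filtser~\cite{FF23}, who removed the dependence on $m$. They maintain \emph{covers}, which are dictionaries of the grid curves within a given radius of the input, and they show how to extend a cover by one vertex. A cover whose radius has become too small ``leaps'': it is restarted at a larger radius from a short stand-in for the prefix. Several leaping instances run side by side, and the analysis follows the distance between the input and the curve that each instance actually describes. They also maintain a $(1+\eps)$-approximate simplification and a second oracle for it, which gives their near-linear query time.

The paper~\cite{DPS19} also treats near-neighbor search. This is a separate problem that we do not consider; see~\cite{FFK23} for a simple solution.

\begin{table}[tb]\centering\small
\renewcommand{\arraystretch}{1.4}
\caption{$(1+\eps)$-oracles in $\RR^d$ for constant $d$. Here $F=k^k(\log\eps^{-1})^k\eps^{-dk}$ and $1<t<\log m$.}\label{tab:results}
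\begin{tabular}{|c|c|l|}\hline
Memory & Query & Comments\\\hline\hline
$\OO(F)$ & $\OO(k^2+\log\eps^{-1})$ & static, \cite[Thm.~6]{DPS19}\\
$\OO\big(\log^2m\cdot k^k(\log\frac{\log m}{\eps})^k(\frac{\log m}{\eps})^{dk}\big)$ & $\OO(k^4\log^2\frac m\eps)$ & stream, \cite[Thm.~7]{DPS19}\\
$\OO(m^{1/t}F)$, final size $\OO(F)$ & $\OO(k^2+\log\eps^{-1})$ & one pass, \cite[Thm.~8]{DPS19}\\
$\OO(1/\eps)^{dk}\log\eps^{-1}$ & $\tilde{\OO}(k)$ & static and stream, hashing, \cite{FF23}\\\hline\hline
$\OO(1/\eps)^{dk}\log\eps^{-1}$ & $\OO(k^2)$ & static and stream, Thms.~\ref{thm:static} and~\ref{thm:stream}\\\hline
\end{tabular}
\end{table}

\subsection{Our results}

\subsubsection{Distance oracles}

Let $S=c^k\eps^{-dk}\log\eps^{-1}$, where $c$ is a sufficiently large constant that depends only on $d$. The following two theorems are proved in Sections~\ref{sec:static} and~\ref{sec:stream}. All algorithms are deterministic, and a query needs $\OO(k^2)$ working memory.

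\begin{theorem}\label{thm:static}
For a curve with $m$ vertices in a metric space of doubling dimension $d$ in the weakly explicit model, a $(1+\eps)$-oracle of size $\OO(S)$ can be built in $\OO(mkS)$ time and $\OO(m+S)$ space. Its query time is $\OO(k^2+k\log\eps^{-1})$. In $\RR^d$, the query time is $\OO(k^2)$.
\end{theorem}

\begin{theorem}\label{thm:stream}
For a curve in $\RR^d$ given as a stream of unknown length, one can maintain a $(1+\eps)$-oracle for the prefix read so far, using $\OO(S)$ memory and $\OO(k^3S)$ time per vertex. Its query time is $\OO(k^2)$.
\end{theorem}

These imply Theorems~6, 7 and~8 of~\cite{DPS19} in full, as well as the trade-off theorem from which the last two are derived there. Indeed, $k^3c^k=\OO(k^k)$, so $k^3S=\OO(F)$ with $F$ as in Table~\ref{tab:results}. In those theorems, every bound on the size or memory of the oracle is $\Omega(F)$, and every bound on the total construction time is $\Omega(mF)$. Every bound on the query time is $\Omega(k^2)$, and the one for doubling spaces is $\Omega(k^2+k\log\eps^{-1})$. Our memory bound matches that of~\cite{FF23}. We do not match their query time, and unlike them we keep $d$ constant.

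\subsubsection{Techniques}

We store a simplification and one table. For a grid curve of scale $s$, we ask only for an upper bound on its distance to the input that is accurate to within $4s$ whenever this distance is $\OO(s/\eps)$. We call such a value an \emph{$s$-estimate}. The proof rests on two facts.
\begin{compactenum}[(i)]
\item For any grid curve that is \emph{missing} from the table, the simplification already gives an $s$-estimate.
\item Minima and maxima of $s$-estimates are $s$-estimates.
\end{compactenum}
By (i), the old oracle has an $s$-estimate for every short grid curve at every scale. By (ii), so does the new one, since appending a vertex changes distances by a min--max formula. A single update rule therefore handles old entries, new regions and new scales alike. Nothing is merged or restarted, and every estimate refers to the true input.

This update rule and its invariant are our contribution. Tabulating grid curves near a simplification, and using the simplification itself for distant queries, comes from~\cite{DH13,DPS19}. Using one uniform grid per scale and counting grid curves by traversals is as in~\cite{FFK23,FF23}. Extending a table of a fixed scale by one vertex is due to~\cite{FF23}. The simplification algorithm is a variant of the one in~\cite{DPS19}, which adapts the doubling algorithm of Charikar et al.~\cite{CCFM04}.

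\section{A static distance oracle}\label{sec:static}

Let $X$ be the input curve, and let $P=p_1,p_2,\dots$ and $L$ be as in Lemma~\ref{lem:simp}. For a short curve $q$, write
\[
D(q)=\df(X,q)\qquad\text{and}\qquad \Delta(q)=\df(P,q)+2L .
\]
We can compute $\Delta(q)$ in $\OO(k^2)$ time. By Lemma~\ref{lem:simp} and the triangle inequality,
\begin{equation}\label{eq:proxy}
D(q)\;\le\;\Delta(q)\;\le\; D(q)+4L\;\le\;17\,D(q).
\end{equation}

\paragraph{Grid construction.}
Set $\rho=1+204/\eps$. A \emph{scale} is a number $s\in\{2^z: z\in\ZZ\}$. It is \emph{active} if $L/(17\rho)\le s<L$, so there are $\OO(\log\eps^{-1})$ active scales. For each active scale $s$ and each vertex $p_i$, we fix a numbered set $\G(s,i)$ of at most $M=\OO(\eps^{-d})$ points. It comes with a rule that \emph{snaps} any point of $b(p_i,17\rho s)$ to a point of $\G(s,i)$ at distance at most $s$.
\begin{compactitem}
\item In $\RR^d$, take the points of the lattice $\Gamma_s=(s/d)\ZZ^d$ in the axis-parallel cube with center $p_i$ and side length $2(17\rho+1)s$. Snap by rounding each coordinate down to a multiple of $s/d$, in $\OO(1)$ time. Note that $\Gamma_s$ does not depend on $P$, and that snapping fixes its points.
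\item In a doubling space, cover $b(p_i,17\rho s)$ recursively by balls of half the radius, to depth $\lceil\log(17\rho)\rceil$. Take the centers of the at most $(34\rho)^d$ leaves of this tree. Snap a point by descending through balls that contain it, in $\OO(\log\eps^{-1})$ time.
\end{compactitem}

The table $T$ has an entry $T[s,I,w]$ for each active scale $s$, each sequence $I=(i_1\le\dots\le i_j)$ of vertex indices of $P$ with $1\le j\le k$, and each curve $w=w_1,\dots,w_j$ with $w_l\in\G(s,i_l)$ for all $l$. The sequence $I$ is determined by the set $\{i_l+l-1: 1\le l\le j\}\subseteq\{1,\dots,2k\}$. So $T$ is an array with $4^kM^k$ positions per active scale, and a position is computed or decoded in $\OO(k)$ time. Together with the sets $\G(s,i)$ and their trees, it takes $\OO(S)$ space.

\begin{definition}
A number $z$ is an \emph{$s$-estimate} of a number $a$ if
\[
z\ge a,\qquad\text{and}\qquad z\le a+4s\ \text{ whenever }\ a\le\rho s .
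\]
The table is \emph{valid} if every entry $T[s,I,w]$ is an $s$-estimate of $D(w)$.
\end{definition}

\paragraph{Query algorithm.}
The following procedure accepts any scale $s$, active or not, and any short curve $q=q_1,\dots,q_j$.

\algo{lookup($s,q$)}{
\item If $s\ge L$ or $\Delta(q)>17\rho s$, return $\Delta(q)$.
\item Take an optimal traversal of $P$ and $q$. For each $l$, let $p_{i_l}$ be the first partner of $q_l$, and snap $q_l$ to a point $w_l\in\G(s,i_l)$.
\item Return $T[s,(i_1,\dots,i_j),w]$.
}

If Step~2 is reached, then $s<L$ and $\df(P,q)+2L\le17\rho s$. Thus $s$ is active, each $q_l$ lies in $b(p_{i_l},17\rho s)$, and the requested entry exists. The running time is $\OO(k^2)$ plus the time to snap $k$ points.

\begin{lemma}\label{lem:lookup}
If $T$ is valid, then \textup{\texttt{lookup}}$(s,q)$ returns an $s$-estimate of $D(w)$ for some curve $w$ with $\df(q,w)\le s$. In $\RR^d$, if all vertices of $q$ lie in $\Gamma_s$, then $w=q$.
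\end{lemma}
\begin{proof}
If Step~3 returns, the claim follows from validity, because snapping moves each vertex by at most $s$ and fixes $\Gamma_s$. If Step~1 returns, take $w=q$. By~\eqref{eq:proxy}, $\Delta(q)\ge D(q)$. If $D(q)\le\rho s$, then $\Delta(q)\le17\rho s$, so Step~1 returned because $s\ge L$. Hence $\Delta(q)\le D(q)+4L\le D(q)+4s$.
\end{proof}

\algo{query($q$)}{
\item If $\Delta(q)=0$, return $0$.
\item Let $s$ be the smallest scale with $(\rho-1)s\ge\Delta(q)$, and return $\texttt{lookup}(s,q)+s$.
}

\begin{lemma}\label{lem:query}
If $T$ is valid, then \textup{\texttt{query}} is a $(1+\eps)$-oracle for $X$.
\end{lemma}
\begin{proof}
If $\Delta(q)=0$, then $D(q)=0$. Otherwise, let $z=\texttt{lookup}(s,q)$ and let $w$ be as in Lemma~\ref{lem:lookup}. Since $D(w)\le D(q)+s\le\Delta(q)+s\le\rho s$, we get
\[
D(q)\le D(w)+s\le z+s\le D(w)+5s\le D(q)+6s .
\]
By the minimality of $s$ and~\eqref{eq:proxy}, $(\rho-1)s<2\Delta(q)\le34D(q)$. Therefore $6s\le\eps D(q)$.
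\end{proof}

\paragraph{Result.}
To prove Theorem~\ref{thm:static}, compute $P$ and $L$, and fill each entry $T[s,I,w]$ with the exact value $D(w)$. This takes $\OO(mk)$ time per entry and $\OO(k)$ working space. The table is valid, so Lemma~\ref{lem:query} applies.\qed

\section{Maintaining the oracle in the stream}\label{sec:stream}

We now keep the table valid as vertices are appended to $X$. We write $X\circ x$ for $X$ followed by the point $x$.

\subsection{Composition properties}

A \emph{split} of $w=w_1,\dots,w_j$ is a pair $(u,v)$ of a prefix $u=w_1,\dots,w_a$ and a suffix $v=w_b,\dots,w_j$, both nonempty, with $b\in\{a,a+1\}$. A traversal of $X\circ x$ and $w$ is exactly a traversal of $X$ and $u$ followed by the traversal of $x$ and $v$, for some split $(u,v)$. This gives the usual recurrence (compare~\cite{EM94,DPS19}):
\begin{equation}\label{eq:split}
\df(X\circ x,w)=\min_{(u,v)\text{ split of }w}\ \max\{\df(X,u),\ \df(x,v)\}.
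\end{equation}

\begin{observation}\label{obs:closed}
If $z_1,z_2$ are $s$-estimates of $a_1,a_2$, then $\max\{z_1,z_2\}$ and $\min\{z_1,z_2\}$ are $s$-estimates of $\max\{a_1,a_2\}$ and $\min\{a_1,a_2\}$, respectively.
\end{observation}
\begin{proof}
The lower bounds are immediate. Say $a_1\le a_2$. If $a_2\le\rho s$, then both $z_1$ and $z_2$ are at most $a_2+4s$. If $a_1\le\rho s$, then $\min\{z_1,z_2\}\le z_1\le a_1+4s$.
\end{proof}

\subsection{Curve simplification in the stream}\label{sec:simp}

After the first vertex $x_1$, we set $P=x_1$ and $L=0$. Each later vertex $x$ is handled as follows.

\algo{simplify($x$)}{
\item If $x$ is farther than $L$ from the last vertex of $P$, append it to $P$.
\item If $P$ now has $k+1$ vertices, let $\ell$ be the length of its shortest edge and set $L:=2\ell$. Then scan $P$ in order, keeping the first vertex and deleting each vertex within distance $L$ of the last vertex kept.
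}

\begin{proof}[Proof of Lemma~\ref{lem:simp}]
The time and memory bounds are clear. We show by induction that $P$ is a short subsequence of $X$, that all its edges are longer than $L$, and that $\df(X,P)\le2L$.

Step~1 preserves all of this except shortness, since $x$ ends up within distance $L$ of the last vertex of $P$. Suppose that Step~2 replaces $L$ by $L'=2\ell$. Then $L'>2L$, because $\ell>L$. The scan leaves only edges longer than $L'$, so it deletes at least one vertex. Pairing each vertex with the last one kept shows that the scan moves $P$ by at most $L'$ under $\df$. Thus the new $P$ is within $2L+L'\le2L'$ of $X$.

For the lower bound, we may assume $L>0$. By the most recent execution of Step~2, $X$ has a subsequence of $k+1$ vertices whose consecutive distances are at least $L/2$. In a traversal of $X$ and a short curve $q$, choose a partner for each of these vertices. The indices of the partners are nondecreasing and take at most $k$ values. So two consecutive vertices of the subsequence share a partner, and the cost is at least $L/4$.
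\end{proof}

\subsection{The main algorithm}

The state is the triple $(P,L,T)$. After the first vertex, $L=0$, so no scale is active and $T$ is empty. Each later vertex is processed by the following procedure.

\algo{read($x$)}{
\item Apply $\texttt{simplify}(x)$ to a copy of $(P,L)$ to get $(P',L')$. Lay out a table $T'$ for $(P',L')$.
\item Fill each entry of $T'$ by
\[
T'[s,I,w]:=\min_{(u,v)\text{ split of }w}\ \max\{\texttt{lookup}(s,u),\ \df(x,v)\},
\]
where \texttt{lookup} uses the old state $(P,L,T)$.
\item Replace $(P,L,T)$ by $(P',L',T')$.
}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
The empty table is valid. Suppose that $T$ is valid for $X$, and consider an entry $T'[s,I,w]$. Every prefix $u$ of $w$ has its vertices in $\Gamma_s$. By Lemma~\ref{lem:lookup}, $\texttt{lookup}(s,u)$ is therefore an $s$-estimate of $\df(X,u)$. The exact value $\df(x,v)$ is an $s$-estimate of itself. By Observation~\ref{obs:closed} and~\eqref{eq:split}, $T'[s,I,w]$ is an $s$-estimate of $\df(X\circ x,w)$. So the table is valid at all times, and Lemma~\ref{lem:query} answers queries in $\OO(k^2)$ time.

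At most two tables are in memory at once, each of size $\OO(S)$. An entry needs fewer than $2k$ lookups of $\OO(k^2)$ time each, so a vertex is processed in $\OO(k^3S)$ time.
\end{proof}

\end{document}
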